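\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\JW}{\mathrm{JW}}
\newcommand{\sn}{\prescript{}{s}{n}}
\newcommand{\tn}{\prescript{}{t}{n}}
\newcommand{\op}{\mathsf{o}}
\newcommand{\cl}{\mathsf{c}}
\newcommand{\capp}[1]{\mathord{\cap}_{#1}}
\newcommand{\cupp}[1]{\mathord{\cup}_{#1}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Two-colored Jones--Wenzl projectors by straightening]
{A short proof of the existence and rotatability criteria for two-colored Jones--Wenzl projectors}
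\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hazi characterized the existence and the rotatability of two-colored
Jones--Wenzl projectors over any commutative ring in terms of two-colored
quantum binomial coefficients. We give a short, elementary proof of both
criteria. A triangular straightening rule reduces every coefficient of the
generic projector to the coefficients of Dyck words with at most one valley,
and these are ratios of two quantum binomial coefficients. The proof uses no
cyclotomic factorization and does not assume the one-colored case.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a non-zero commutative ring with two chosen elements $[2]_s$
and $[2]_t$. For $n\geq 1$, Elias's \emph{two-colored Temperley--Lieb algebra}
$2\TL_R(\sn)$ \cite{elias} is generated over $R$ by $e_1,\dotsc,e_{n-1}$, with
relations
\begin{align*}
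e_i^2&=-[2]_s\,e_i \quad (i \text{ odd}), &
e_i^2&=-[2]_t\,e_i \quad (i \text{ even}),\\
e_ie_j&=e_je_i \quad (|i-j|>1), &
e_ie_{i\pm1}e_i&=e_i.
\end{align*}
Exchanging $s$ and $t$ gives $2\TL_R(\tn)$. We use the standard basis of
$2\TL_R(\sn)$ by Temperley--Lieb diagrams whose regions are colored alternately
$s$ and $t$, with $s$ on the far left. Each diagram other than $1$ is a
non-empty product of generators.

A \emph{two-colored Jones--Wenzl projector} $\JW_R(\sn)$ is an idempotent of
$2\TL_R(\sn)$ which is killed on the left by every $e_i$, and in which the
diagram $1$ has coefficient $1$. Whether there is one depends on the two-colored
quantum binomial coefficients $\qbinom{n}{k}_s$, recalled in \S\ref{prelim}. The
purpose of this note is to give a simpler proof of the following two theorems of
Hazi \cite[Theorems A and B]{hazi}.

\begin{thmletter}[Hazi]\label{existence}
The projector $\JW_R(\sn)$ exists if and only if $\qbinom{n}{k}_s$ is a unit of
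$R$ for all $0\leq k\leq n$.
\end{thmletter}

Assume that $\JW_R(\sn)$ and $\JW_R(\tn)$ exist. For $n\geq2$, the projector
$\JW_R(\sn)$ is called \emph{rotatable} if turning it by one strand, in either
direction, gives the same scalar multiple of $\JW_R(\tn)$. This is equivalent to
the vanishing of its partial trace (Lemma~\ref{rotation}). For $n=1$ the
condition on rotations is empty, and rotatability must be understood as the
vanishing of the partial trace; this is the condition used in the proofs of
\cite{hazi}.

\begin{thmletter}[Hazi]\label{existsrotates}
The projectors $\JW_R(\sn)$ and $\JW_R(\tn)$ both exist and are both rotatable
if and only if $\qbinom{n+1}{k}_s$ and $\qbinom{n+1}{k}_t$ vanish in $R$ for all
$1\leq k\leq n$.
\end{thmletter}

\subsection*{Earlier work}

The one-colored case $[2]_s=[2]_t$ of Theorem~\ref{existence} is due to Webster
\cite[Theorem~A.2]{el}. The only proof of the general case that we know is
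Hazi's, and it takes Webster's theorem as an input. It factors two-colored
quantum numbers into irreducible cyclotomic parts, shows that the inverse
binomial coefficients generate a principal fractional ideal, and bounds the
valuation of each coefficient of the projector at each cyclotomic part, with a
separate argument at $[2]_s$ and $[2]_t$. Hazi's proof of
Theorem~\ref{existsrotates} also relies on a result of Abe
\cite[Proposition~3.4]{abe}.

We need none of these steps. We show directly that the coefficients of the
generic projector span the same module as the elements $\qbinom{n}{k}_s^{-1}$
(Theorem~\ref{span}), and both criteria follow in a few lines. This bears out a
suggestion of Elias--Williamson \cite[Remark~6.25]{ew-localized}, that the
coefficients should be expressible with only binomial denominators.

The two tools we use are known. One is the linear recursion for the projector,
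due to Frenkel--Khovanov \cite{fk} and Morrison \cite{morrison}, and in two
colors to Elias--Williamson \cite[\S6]{ew-localized}. The other is the
triangularity of the Temperley--Lieb action on Dyck paths, familiar from work on
the quantum Knizhnik--Zamolodchikov equation, for example that of Di Francesco
and Zinn-Justin \cite{dfzj}. Our contribution is to apply the second tool to the
equations defining the projector. Both tools are proved below, so that nothing
is assumed beyond the diagram basis.

\subsection*{The Hecke category}

Rotatable projectors are needed to define the diagrammatic Hecke category
\cite{ew-soergel,ew-localized}, and the vanishing condition in
Theorem~\ref{existsrotates} is Abe's \cite[Assumption~1.1]{abe}. Hazi combines
Theorem~\ref{existsrotates} with these works to decide when that category is
well defined, and to compare it with Abe's category of bimodules
\cite[Corollaries C and D]{hazi}. Those deductions are unchanged, and we do not
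repeat them.

\section{Preliminaries}\label{prelim}

Put $A=\ZZ[x_s,x_t]$ and $Q=\Frac A$, and make $R$ an $A$-algebra by
$x_s\mapsto[2]_s$ and $x_t\mapsto[2]_t$. For an integer $j$, let $x_j=x_s$ if
$j$ is odd and $x_j=x_t$ if $j$ is even.

The \emph{two-colored quantum numbers} in $A$ are given by $[0]_s=[0]_t=0$,
$[1]_s=[1]_t=1$ and
\[
[j+1]_s=x_s[j]_t-[j-1]_s,\qquad [j+1]_t=x_t[j]_s-[j-1]_t .
\]
They are non-zero for $j\geq1$, since setting $x_s=x_t=2$ gives $j$. A
simultaneous induction shows that $[j]_s=[j]_t$ for odd $j$, and that
$x_t[j]_s=x_s[j]_t$ for even $j$. The colors can therefore be separated:
\begin{equation}\label{eq:rec}
[j+1]_s=x_j[j]_s-[j-1]_s,\qquad [j+1]_t=x_{j+1}[j]_t-[j-1]_t .
\end{equation}
From now on \emph{an omitted subscript means $s$}. We set
$[n]!=[1][2]\dotsm[n]$ and $\qbinom{n}{k}=[n]!/([k]!\,[n-k]!)\in Q$. The only
arithmetic we need is the following substitute for Pascal's rule. It comes from
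one step of Euclid's algorithm, as in \cite[Lemma~3.1]{hazi}.

\begin{lem}\label{pascal}
For $1\leq k\leq n$ we have
\[
A\qbinom{n}{k}+A\qbinom{n+1}{k}=A\qbinom{n}{k}+A\qbinom{n}{k-1}.
\]
In particular, by induction on $n$, every $\qbinom{n}{k}$ lies in $A$.
\end{lem}

\begin{proof}
Let $a=n+1-k$. It suffices to prove the equality of ideals
$([a],[a+k])=([a],[k])$, and then to multiply by $[n]!/([a]!\,[k]!)$.

By \eqref{eq:rec} we have $([a],[a+1])=([a-1],[a])=\dotsb=A$, so $[a+1]$ is a
unit modulo $[a]$. Also by \eqref{eq:rec}, induction on $j\geq0$ gives
\[
[a+j]_s\equiv[a+1]_s\,[j]_u \pmod{[a]_s},
\]
where $u=s$ for even $a$ and $u=t$ for odd $a$. If $a$ is even or $k$ is odd,
then $[k]_u=[k]_s$ and we are done. Otherwise $a$ and $a+k$ are odd, so
exchanging the colors gives $[a+k]_s\equiv[a+1]_t\,[k]_s$ modulo $[a]_t=[a]_s$.
Since $[a+1]_t$ is a unit modulo $[a]_t$, we are done in this case too.
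\end{proof}

We turn to diagrams. Write $f(D)$ for the coefficient of a diagram $D$ in $f$.
The product $fg$ places $f$ above $g$. Reflection in a horizontal line is an
anti-involution $f\mapsto f^*$ fixing every $e_i$.

\begin{lem}\label{unique}
Suppose that $J\in2\TL_R(\sn)$ satisfies $J(1)=1$ and $e_iJ=0$ for all $i$. Then
$J$ is a Jones--Wenzl projector and $J^*=J$. Moreover, if $e_if=0$ for all $i$,
then $f=f(1)J$. In particular, the projector is unique.
\end{lem}

\begin{proof}
For such an $f$ and any $g$ we have $gf=g(1)f$, and likewise $J^*g=g(1)J^*$.
Hence $f=J^*f=f(1)J^*$. Taking $f=J$ gives $J=J^*=J^2$.
\end{proof}

Number the boundary points of a diagram $1,\dotsc,2n$ clockwise, starting at the
top left. The diagrams of $2\TL_R(\sn)$ are then the non-crossing perfect
matchings of $\{1,\dotsc,2n\}$; for $n=0$ we allow the empty diagram. For
$1\leq i\leq 2n-1$ there are two linear operators. The operator $\cupp{i}$ takes
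a matching of $2n-2$ points and inserts a new arc, whose ends become the points
$i$ and $i+1$. The operator $\capp{i}$ takes a matching of $2n$ points and joins
$i$ to $i+1$ from outside, replacing a closed loop by the scalar $-x_i$.
Straight from these definitions,
\begin{equation}\label{eq:capcup}
\capp{j}\cupp{i}=
\begin{cases}
-x_j & \text{if } i=j,\\
1 & \text{if } i=j\pm1,\\
\cupp{i}\capp{j-2} & \text{if } i\leq j-2,\\
\cupp{i-2}\capp{j} & \text{if } i\geq j+2.
\end{cases}
\end{equation}
For $1\leq i<n$ we have $e_if=\cupp{i}\capp{i}f$ and
$fe_i=\cupp{2n-i}\capp{2n-i}f$. As $\cupp{i}$ is injective, $e_if=0$ is
equivalent to $\capp{i}f=0$. By Lemma~\ref{unique} a projector is also killed by
the $e_i$ on the right, so
\begin{equation}\label{eq:killed}
\capp{i}\JW_R(\sn)=0\qquad\text{for all } 1\leq i\leq 2n-1 \text{ with } i\neq n.
\end{equation}
The remaining operator $\capp{n}$ closes up the rightmost strand. It is the
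\emph{partial trace}.

\begin{lem}\label{rotation}
Suppose that $\JW_R(\sn)$ and $\JW_R(\tn)$ exist. Then $\JW_R(\sn)$ is rotatable
if and only if $\capp{n}\JW_R(\sn)=0$.
\end{lem}

\begin{proof}
For $n=1$ this is the definition, so let $n\geq2$ and $J=\JW_R(\sn)$. Let $\rho$
be the rotation which moves each point $j$ to $j-1$ modulo $2n$. Capping the
points $i,i+1$ of $\rho(J)$ amounts to capping the points $i+1,i+2$ of $J$. So
by \eqref{eq:killed}, $\rho(J)$ is killed on the left by $e_1,\dotsc,e_{n-1}$
exactly when $\capp{n}J=0$. By Lemma~\ref{unique} for the color $t$, this
happens exactly when $\rho(J)=\lambda\JW_R(\tn)$ for some $\lambda\in R$. In
that case $\rho^{-1}(J)=\rho(J^*)^*=\lambda\JW_R(\tn)$ as well.
\end{proof}

\section{Generic coefficients}

We first construct the projector over $Q$, using the recursion of
\cite{fk,morrison,ew-localized}. Let $F_0$ be the empty diagram, and define
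\begin{equation}\label{eq:F}
F_n=\sum_{i=1}^{n}\frac{[i]}{[n]}\,\cupp{i}F_{n-1}\ \in\ 2\TL_Q(\sn).
\end{equation}

\begin{prop}\label{generic}
For $n\geq1$ we have $F_n=\JW_Q(\sn)$ and
$\capp{n}F_n=-\frac{[n+1]}{[n]}F_{n-1}$.
\end{prop}

\begin{proof}
We use induction on $n$. Let $1\leq j\leq n$ and apply $\capp{j}$ to
\eqref{eq:F}. By \eqref{eq:capcup}, a term with $|i-j|\geq2$ involves
$\capp{l}F_{n-1}$ for some $1\leq l\leq n-2$, so it vanishes. The other terms
give
\[
[n]\,\capp{j}F_n=
\begin{cases}
([j-1]-x_j[j]+[j+1])F_{n-1} & \text{if } j<n,\\
([n-1]-x_n[n])F_{n-1} & \text{if } j=n.
\end{cases}
\]
By \eqref{eq:rec} these equal $0$ and $-[n+1]F_{n-1}$ respectively. The identity
diagram arises in \eqref{eq:F} only from $i=n$, so $F_n(1)=F_{n-1}(1)=1$. Now
apply Lemma~\ref{unique}.
\end{proof}

A diagram is determined by its \emph{Dyck word}. The $j$th letter of this word
is $\op$ (opening) if $j$ is the smaller end of its arc, and $\cl$ (closing)
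otherwise. We identify diagrams with their words, and order them
lexicographically with $\op<\cl$. A diagram has a \emph{peak} at $i$ if its
letters in positions $i,i+1$ are $\op\cl$, that is, if it has an arc joining $i$
to $i+1$. It has a \emph{valley} at $i$ if these letters are $\cl\op$. The
diagrams with at most one valley are
\[
D^n_{p,k}=\op^{p}\,\cl^{k}\,\op^{n-p}\,\cl^{n-k},\qquad 0\leq k\leq p\leq n.
\]
This is the identity diagram $\op^n\cl^n$ when $k=0$ or $p=n$.

The case $p=k$ of the next lemma is, up to reflection, \cite[Lemma~4.3]{hazi}.
For one-colored product formulas of this kind see \cite[Appendix~A]{fp}.

\begin{lem}\label{onevalley}
We have $F_n(D^n_{p,k})=\qbinom{p}{k}\big/\qbinom{n}{k}$.
\end{lem}

\begin{proof}
This is clear for $k=0$. For $k\geq1$, the diagram $D^n_{p,k}$ has a peak at
$p$, and its only other possible peak is at $n+k>n$. Thus only the term $i=p$ of
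\eqref{eq:F} contributes, and
\[
F_n(D^n_{p,k})=\frac{[p]}{[n]}\,F_{n-1}(D^{n-1}_{p-1,k-1}).
\]
Induction on $k$ finishes the proof.
\end{proof}

The other coefficients need not be computed, because they can be straightened.

\begin{lem}[Straightening]\label{straighten}
Suppose that $D$ has a valley at $i$, and that $\capp{i}f=0$. Then $f(D)$ is an
$A$-linear combination of the coefficients $f(E)$ with $E<D$.
\end{lem}

\begin{proof}
For any diagram $E$ we have $\capp{i}E=a_EE'$ for a diagram $E'$, where
$a_E=-x_i$ if $E$ has a peak at $i$, and $a_E=1$ otherwise. The word $E'$ is
obtained from $E$ by deleting the letters in positions $i,i+1$, and then
adjusting according to the pair deleted:
\begin{itemize}
\item for $\cl\op$ or $\op\cl$, no other letter changes;
\item for $\op\op$, the partner of $i+1$, which lies after $i+1$, changes from
$\cl$ to $\op$;
\item for $\cl\cl$, the partner of $i$, which lies before $i$, changes from
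$\op$ to $\cl$.
\end{itemize}
Suppose that $E'=D'$. If the pair deleted from $E$ is $\cl\op$, then $E=D$. If
it is $\op\cl$ or $\op\op$, then $E$ first differs from $D$ in position $i$. If
it is $\cl\cl$, then $E$ first differs from $D$ at the partner of $i$ in $E$. In
these last three cases $E$ has the letter $\op$ at the first difference, so
$E<D$. Taking the coefficient of $D'$ in $\capp{i}f=0$ therefore gives
\[
f(D)=-\sum_{E<D,\ E'=D'}a_E\,f(E).\qedhere
\]
\end{proof}

\begin{thm}\label{span}
For $n\geq0$, the $A$-submodule of $Q$ spanned by the coefficients of $F_n$ is
\[
I_n=\sum_{k=0}^{n}A\qbinom{n}{k}^{-1}.
\]
\end{thm}

\begin{proof}
Each $\qbinom{n}{k}^{-1}=F_n(D^n_{k,k})$ is a coefficient. Conversely, we show
that $F_n(D)\in I_n$ by induction on $D$ in the lexicographic order. If $D$ has
a valley at some $i\neq n$, this follows from \eqref{eq:killed} and
Lemma~\ref{straighten}. If not, then $D$ has at most one valley, and it follows
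from Lemma~\ref{onevalley}, because $\qbinom{p}{k}\in A$.
\end{proof}

\begin{rem}
For example, when $n=3$ the diagram $e_1=\op\cl\op\cl\op\cl$ has a valley at
$2$. Straightening gives $F_3(e_1)=x_tF_3(\op\op\cl\cl\op\cl)=x_t/[3]$. The
denominator $[2]_s$, which appears if one expands \eqref{eq:F}, is never
introduced.
\end{rem}

\section{Existence and rotatability}

Let $B\subset Q$ be the localization of $A$ at the product of the
$\qbinom{n}{k}$ for $0\leq k\leq n$. By Theorem~\ref{span}, the coefficients of
$F_n$ lie in $B$.

\begin{proof}[Proof of Theorem~\ref{existence}]
Suppose that every $\qbinom{n}{k}$ is a unit of $R$. Then $A\to R$ extends to a
homomorphism $\phi\colon B\to R$. The element $\phi(F_n)$ satisfies the
equations
\begin{equation}\label{eq:system}
f(1)=1,\qquad e_if=0\quad(1\leq i<n),
\end{equation}
so $\JW_R(\sn)=\phi(F_n)$ by Lemma~\ref{unique}.

Conversely, suppose that $\JW_R(\sn)$ exists, and let $\mathfrak m$ be any
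maximal ideal of $R$. View \eqref{eq:system} as a system of linear equations in
the unknowns $f(D)$, with coefficients in $A$. Over the field $R/\mathfrak m$ it
has a solution, and only one by Lemma~\ref{unique}. So its matrix has full
column rank over this field, and some maximal minor $d\in A$ is non-zero in
$R/\mathfrak m$. Since $F_n$ solves the same system over $Q$, Cramer's rule
shows that $dF_n$ has coefficients in $A$. By Lemma~\ref{onevalley} with $p=k$,
each $\qbinom{n}{k}$ divides $d$ in $A$, and hence is non-zero in
$R/\mathfrak m$. As $\mathfrak m$ was arbitrary, each $\qbinom{n}{k}$ is a unit
of $R$.
\end{proof}

The second criterion can be proved one color at a time. As in
\cite[Proposition~4.7]{hazi}, we compute the partial trace generically.

\begin{prop}\label{onecolor}
The projector $\JW_R(\sn)$ exists and has zero partial trace if and only if
$\qbinom{n+1}{k}_s=0$ in $R$ for all $1\leq k\leq n$.
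\end{prop}

\begin{proof}
If the $\qbinom{n+1}{k}$ vanish in $R$, then Lemma~\ref{pascal} shows that
$\qbinom{n}{k}$ divides $\qbinom{n}{k-1}$ in $R$ for $1\leq k\leq n$. Starting
from $\qbinom{n}{0}=1$, we see that all the $\qbinom{n}{k}$ are units. If
instead $\JW_R(\sn)$ exists, they are units by Theorem~\ref{existence}. For both
implications we may thus assume that $\phi\colon B\to R$ is defined, and that
$\JW_R(\sn)=\phi(F_n)$.

By Proposition~\ref{generic} and Theorem~\ref{span}, the coefficients of
$\capp{n}F_n$ span the $A$-module $\frac{[n+1]}{[n]}I_{n-1}$. This module is
generated by the elements
\[
\frac{[n+1]}{[n]}\qbinom{n-1}{k-1}^{-1}
=\qbinom{n+1}{k}\qbinom{n}{k-1}^{-1}\qbinom{n}{k}^{-1},
\qquad 1\leq k\leq n,
\]
and the last two factors on the right are units of $B$. Hence
$\capp{n}\JW_R(\sn)=\phi(\capp{n}F_n)$ is zero if and only if all these
$\qbinom{n+1}{k}$ are zero in $R$.
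\end{proof}

\begin{proof}[Proof of Theorem~\ref{existsrotates}]
Apply Proposition~\ref{onecolor} and Lemma~\ref{rotation} to each of the two
colors.
\end{proof}

\end{document}
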